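\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\eps{\epsilon}
\newcommand\vp{\varphi}
\newcommand\cV{{\mathcal V}}
\newcommand\dip{\operatorname{dip}}
\newcommand\tad{\tau_{\rm ad}}
\newcommand\tsol{\tau_{\rm sol}}

\title[Quantum annealing of disordered Ising chains]{Minimal Gap and Running Time of Quantum Annealing on Disordered Ising Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The random Ising chain of $N$ spins is a standard test case for quantum annealing. Tang, Zhuang, Duan and Wu recently proved that its relevant spectral gap is at most $e^{-c\sqrt N}$, and the running time has been estimated by the inverse square of this gap.

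We determine both quantities on the logarithmic scale. The minimal gap $\Delta$ along the annealing path is governed by Hartigan's dip of the random walk built from the couplings, which gives the limit law of $N^{-1/2}\log \Delta$. The adiabatic running time of the linear schedule is $\Delta^{-1+o(1)}$. We also show that shorter runs with restarts reach the ground state in time $\Delta^{-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $X_j,Y_j,Z_j$ be the Pauli matrices of the $j$-th of $N\geq2$ spins. Given positive couplings $J_1,\dots,J_{N-1}$ and positive fields $h_1,\dots,h_N$, set
$$
H(s)=-s\sum_{j<N}J_jZ_jZ_{j+1}-(1-s)\sum_{j\leq N}h_jX_j,\qquad 0\leq s\leq1 .
$$
This operator preserves the even subspace $\{X_1\cdots X_N=1\}$. Let $E(s)$, $\Omega(s)$ and $\Delta(s)$ be its lowest eigenvalue, its nonnegative unit ground state and its spectral gap on that subspace, and let $\Delta=\min_s\Delta(s)$. Quantum annealing with the linear schedule and running time $\tau$ is the evolution
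$$
i\psi'(s)=\tau H(s)\psi(s),\qquad \psi(0)=\Omega(0).
$$
Write $p(\tau,s)=|\langle\Omega(s),\psi(s)\rangle|^2$. Then $p(\tau)=p(\tau,1)$ is the probability that a final measurement returns a classical ground state. We consider two measures of cost,
$$
\tad=\sup\{\tau\geq1 : p(\tau)\leq 3/4\},\qquad \tsol=\inf_{\tau\geq1}\ \tau/p(\tau),
$$
with $\sup\emptyset=1$. The adiabatic time $\tad$ is the time beyond which every run is reliable; any number in $(1/2,1)$ could replace $3/4$. The time to solution $\tsol$ is the least expected cost when failed runs are repeated.

For i.i.d.\ couplings, Fisher's renormalization group \cite{F95,FY98} predicts gaps of size $e^{-c\sqrt N}$ at the critical value of $s$. The consequences for annealing were studied by Dziarmaga \cite{D06} and by Caneva, Fazio and Santoro \cite{CFS07}. The latter observed numerically that the logarithm of the critical even gap, divided by $\sqrt N$, has a limit law. They inserted this gap in the Landau--Zener formula, which gives its inverse square as the running time. On the rigorous side, Juh\'asz \cite{J22} gave two-sided bounds on the gap between the even and odd subspaces. Tang, Zhuang, Duan and Wu \cite{TZDW25} proved that the critical even gap is at most $e^{-c\sqrt N}$, with probability close to one for small $c$. As for the dynamics, general adiabatic theorems for the linear schedule require a time of order $\Delta^{-3}$ \cite{JRS07}, recently improved to $\Delta^{-2}\log(1/\Delta)$ \cite{C26}. The order $\Delta^{-1}$ is known, under additional assumptions, for schedules adapted to the gap \cite{RC02,GA25}.

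These works leave open the limit law of the minimal gap and the true running time. We obtain the first, and we show that $\tad=\Delta^{-1+o(1)}$ and $\tsol=\Delta^{-o(1)}$.

The results are expressed through the peaks and valleys of the potential
$$
S(j)=\sum_{i<j}\log(J_i/h_i),
$$
extended to $[1,N]$ by linear interpolation. Let $f$ be continuous on a compact interval. A \emph{$k$-zigzag} is a sequence $x_1\leq y_1\leq\dots\leq x_k\leq y_k$ in that interval. Its $2k-1$ \emph{legs} are the rises $f(y_i)-f(x_i)$ and the falls $f(y_i)-f(x_{i+1})$. Let $a_k(f)$ be the maximum, over all $k$-zigzags, of the smallest leg. The numbers $a_k(f)$ decrease to $0$ and are $2$-Lipschitz in the uniform norm. Define
$$
f_t(x)=f(x)+tx,\qquad D(f)=\sup_{t\in\R}a_2(f_t).
$$
By Proposition \ref{prop:dip} in the Appendix, $D(f)=2\dip(f)$. Here $\dip(f)$ is the uniform distance from $f$ to the functions that are first convex and then concave, introduced by Hartigan and Hartigan \cite{HH85} to test for unimodality. Finally, set
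$$
b=\log N+\max_{i,j}\max(|\log J_i|,|\log h_j|).
$$

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that, for every chain,
\begin{enumerate}
\item[(1)] $|\log(1/\Delta)-D(S)|\leq Cb$;
\item[(2)] $1-p(\tau,s)\leq e^{Cb}(\tau\Delta)^{-2}$ for all $\tau>0$ and $s\in[0,1]$.
\end{enumerate}
\end{theorem}

If the couplings and fields lie between two powers of $N$, then $e^{Cb}$ is polynomial in $N$. In that case the theorem gives $\Delta$ up to a polynomial factor, and shows that $\tad\leq N^{O(1)}/\Delta$.

The next theorem describes faster runs. Consider a sequence of chains with $N\to\infty$ such that, for some $\mu\in\R$ and $f\in C([0,1])$,
\begin{equation}\label{eq:hyp}
b=o(\sqrt N),\qquad \frac{S(1+(N-1)x)-\mu(N-1)x}{\sqrt N}\longrightarrow f(x)\quad\mbox{uniformly on }[0,1].
\end{equation}
For $0\leq x<y<x'\leq1$, let
$$
\xi(x,y,x')=f(y)-\frac{(x'-y)f(x)+(y-x)f(x')}{x'-x}.
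$$
Call $c>0$ \emph{exceptional} if it is the value of $|\xi|$ at a local maximum. Each such value is the maximum of $|\xi|$ on a rational box, so there are countably many. For any other $c>0$, we shall see that
$$
n(t)=\#\{k : a_k(f_t)\geq c\}
$$
has finitely many discontinuities, with $n(-\infty)=0$ and $n(+\infty)=1$. Let $m=\sum_t\big(n(t)-n(t+)\big)$ be its total decrease.

\begin{theorem}\label{thm:profile}
Assume \eqref{eq:hyp}, let $c>0$ be non-exceptional, and let $N^{-1/2}\log\tau\to c$.
\begin{enumerate}
\item[(1)] If $c>D(f)$, then $\min_sp(\tau,s)\to1$.
\item[(2)] If $c<D(f)$, then $\limsup_N\min_sp(\tau,s)\leq1/2$.
\item[(3)] If $n$ is first nondecreasing and then nonincreasing, then $p(\tau)\to2^{-m}$.
\item[(4)] In all cases,
$$
\liminf_{N\to\infty}\ \frac2\pi\int_0^\infty\frac{\log p(y\tau)}{1+y^2}\,dy\ \geq\ -m\log2 .
$$
\end{enumerate}
\end{theorem}

Informally, $n(t)$ counts the clusters of spins that are too slow to flip during the run. Each decrease of $n$ joins two of them, and they are aligned with probability $1/2$. A description of annealing by the fusion of clusters was developed with the strong-disorder renormalization group by Juh\'asz \cite{J25} and by Kov\'acs, Shah and Juh\'asz \cite{KSJ26}. Theorem \ref{thm:profile} concerns the Schr\"odinger evolution itself. Outside case (3) we only bound $p$ from below, and we do not claim that $p$ is monotone in $\tau$.

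\begin{theorem}\label{thm:random}
Let the pairs $(J_j,h_j)$ be i.i.d., with $\log J_1$ and $\log h_1$ square integrable. Assume that $\log(J_1/h_1)$ has mean $\mu$ and variance $\sigma^2>0$. Let $B$ be a standard Brownian motion on $[0,1]$. As $N\to\infty$:
\begin{enumerate}
\item[(1)] we have
$$
\frac1{\sigma\sqrt N}\Big(\log\frac1\Delta,\ \log\tad\Big)\longrightarrow\big(2\dip(B),\,2\dip(B)\big)\quad\mbox{in distribution},
$$
and in particular $\log\tad/\log(1/\Delta)\to1$ in probability;
\item[(2)] $\log\tsol/\log(1/\Delta)\to0$ in probability;
\item[(3)] at the critical point $s_c=1/(1+e^\mu)$, the variable $N^{-1/2}\log(\Delta(s_c)/\Delta)$ converges in distribution to an a.s.\ positive limit.
\end{enumerate}
\end{theorem}

The dip is unchanged by adding a linear function, so $B$ may be replaced by a Brownian bridge. Thus $\dip(B)$ has the limiting null distribution of the dip test \cite{HH85}. By (3), the gap at the critical point does not even have the same exponent as the minimal gap.

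\bigskip

{\bf Outline of the paper.} Section \ref{s:all} proves Theorem \ref{thm:all}, using an adiabatic estimate established in Section \ref{s:adiab}. Section \ref{s:profile} reduces Theorem \ref{thm:profile} to a statement about short intervals of $t$. That statement is proved in Section \ref{s:eff} by means of an effective chain with boundedly many spins. Section \ref{s:random} treats random couplings. The Appendix relates $D$ to the dip through a taut string.

\section{Proof of Theorem \ref{thm:all}}\label{s:all}

\subsection{Free fermions} We recall the diagonalization of \cite{LSM61}. The Jordan--Wigner operators $\alpha_j=X_1\cdots X_{j-1}Z_j$ and $\beta_j=X_1\cdots X_{j-1}Y_j$ are anticommuting self-adjoint involutions, and
$$
X_j=i\alpha_j\beta_j,\qquad Z_jZ_{j+1}=i\beta_j\alpha_{j+1}.
$$
For $v,u\in\R^N$, write $\alpha(v)=\sum v(j)\alpha_j$, $\beta(u)=\sum u(j)\beta_j$ and $\gamma(v\oplus u)=\alpha(v)+\beta(u)$. Let $\gamma_1,\dots,\gamma_{2N}$ be the images under $\gamma$ of the coordinate vectors. To a real antisymmetric $2N\times2N$ matrix $K$ we associate the anti-Hermitian operator $\hat K=\frac14\sum K_{jl}\gamma_j\gamma_l$. It preserves parity, and
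$$
[\hat K,\gamma(w)]=\gamma(Kw),\qquad[\hat K_1,\hat K_2]=\widehat{[K_1,K_2]},\qquad\|\hat K\|\leq N\|K\|.
$$
Let $M=M(s)$ be the bidiagonal matrix with $M_{jj}=(1-s)h_j$ and $M_{j,j+1}=-sJ_j$. Let $\eps_1\leq\dots\leq\eps_N$ be its singular values, with right and left singular vectors $\mathsf v_k$ and $\mathsf u_k$. Then
$$
H=2i\hat A=-\sum_k\eps_k\Pi_k,\qquad A=\begin{pmatrix}0&-M^T\\M&0\end{pmatrix},\qquad\Pi_k=i\alpha(\mathsf v_k)\beta(\mathsf u_k).
$$
The $\Pi_k$ are commuting involutions. For $s<1$, the state with all $\Pi_k=1$ is even by the Perron--Frobenius theorem, so it is $\Omega(s)$. Since $\alpha(\mathsf v_k)$ flips both $\Pi_k$ and the parity,
\begin{equation}\label{eq:gap}
\Delta(s)=2(\eps_1+\eps_2).
\end{equation}

Let $\Lambda_1$ be the diagonal matrix with entries $j/(s(1-s))$, let $\Lambda_2=-\Lambda_1-1/(1-s)$, and let $\Lambda=\Lambda_1\oplus\Lambda_2$. Comparing entries gives
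\begin{equation}\label{eq:mult}
M'=\Lambda_2M+M\Lambda_1,\qquad A'=\Lambda A+A\Lambda .
\end{equation}
The perturbation is thus multiplicative, which is why one power of $1/\Delta$ will suffice. Set $s_0=e^{-2b}/4$. On $[s_0,1-s_0]$ we have $\|\Lambda\|,\|\Lambda'\|\leq e^{Cb}$. Outside this interval, Weyl's inequality gives
\begin{equation}\label{eq:ends}
e^{-b}/2\leq\eps_2\leq e^b .
\end{equation}

\subsection{The small singular values} For $0<s<1$, define
$$
V(x)=S(x)+x\log\frac s{1-s},\qquad\rho(j)=e^{-V(j)},\qquad\omega(j)=\frac{e^{V(j)}}{(1-s)h_j}.
$$
If $\delta_j$ denotes the $j$-th coordinate vector, a direct computation gives
\begin{equation}\label{eq:zero}
M(\rho1_{[1,y]})=\delta_y/\omega(y),\qquad M^T(\omega1_{[x,N]})=\delta_x/\rho(x).
\end{equation}
A \emph{lattice zigzag} is a zigzag of integers with $y_i<x_{i+1}$ for all $i$. Its \emph{frame} consists of the unit vectors
\begin{equation}\label{eq:frame}
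v_i=\frac{\rho1_{(y_{i-1},y_i]}}{r_i},\qquad u_i=\frac{\omega1_{[x_i,x_{i+1})}}{\bar r_i},\qquad1\leq i\leq k,
\end{equation}
where $y_0=0$, $x_{k+1}=N+1$, and $r_i\geq\rho(x_i)$, $\bar r_i\geq\omega(y_i)$ are normalizing constants. For a point $x$ of the zigzag, let $l(x)$ be the smallest leg of $V$ having $x$ as an endpoint. By \eqref{eq:zero},
\begin{equation}\label{eq:small}
\|Mv_i\|\leq2e^{b-l(x_i)},\qquad\|M^Tu_i\|\leq2e^{b-l(y_i)} .
\end{equation}
Moreover, the matrix $\tilde M=(\langle u_i,Mv_j\rangle)$ is bidiagonal, with
\begin{equation}\label{eq:eff}
\tilde M_{ii}=\tilde h_i:=\frac1{r_i\bar r_i},\qquad\tilde M_{i,i+1}=-\tilde J_i:=-\frac1{\bar r_ir_{i+1}}.
\end{equation}

The following lemma is a deterministic relative of the spectral description of Sinai's walk by Bovier and Faggionato \cite{BF08}. For $k=1$ compare \cite{J22}, and for the use of trial vectors when $k=2$ compare \cite{TZDW25}.

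\begin{lemma}\label{lem:sv}
For $s\in[s_0,1-s_0]$ and $k\leq N$, we have $|\log(1/\eps_k)-a_k(V)|\leq C_kb$, where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Define $\tilde a\leq a_k(V)$ as $a_k(V)$, but with lattice zigzags only. If $a_k(V)>0$, move each point of an optimal zigzag in turn to an extremum of $V$ between its neighbours. These extrema can be taken at integers, so $\tilde a=a_k(V)$. If $a_k(V)=0$, the choice $x_i=y_i=i$ gives $\tilde a\geq-Cb$. By \eqref{eq:small} and the min-max principle, $\eps_k\leq2\sqrt k\,e^{b-\tilde a}$. This is one of the two inequalities.

By \eqref{eq:zero}, $(M^{-1})_{xy}=\rho(x)\omega(y)1_{x\leq y}$. The minor with rows $x_1<\dots<x_k$ and columns $y_1<\dots<y_k$ equals $\prod_i\rho(x_i)\omega(y_i)$ if these points form a lattice zigzag. Otherwise the matrix $(1_{x_i\leq y_j})$ has a zero row or two equal rows, and the minor vanishes. Let $g_k$ be the largest minor of order $k$, with $g_0=1$. The $k$-th exterior power of $M^{-1}$ has norm $(\eps_1\cdots\eps_k)^{-1}$, so
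$$
g_k\leq(\eps_1\cdots\eps_k)^{-1}\leq N^kg_k.
$$
Take a lattice zigzag realizing $g_k$. Deleting the two endpoints $x,y$ of any leg leaves a lattice zigzag, so $\rho(x)\omega(y)\geq g_k/g_{k-1}\geq N^{-k}/\eps_k$. Hence every leg is at least $\log(1/\eps_k)-C_kb$.
\end{proof}

For $s\notin[s_0,1-s_0]$ the function $V$ is monotone, so $a_2(V)=0$. Together with \eqref{eq:gap} and \eqref{eq:ends}, the lemma gives
\begin{equation}\label{eq:gapV}
|\log(1/\Delta(s))-a_2(V)|\leq Cb,\qquad0<s<1.
\end{equation}
Taking the supremum over $s$ proves part (1) of Theorem \ref{thm:all}.

\subsection{Adiabatic evolution}\label{ss:adiab} We shall also need imaginary times. For $z\neq0$ with $\operatorname{Re}z\geq0$, let $U_z(s,s_1)$, $s\geq s_1$, be the propagator of
$$
\psi'=-z(H-E)\psi .
$$
It is a contraction. Annealing corresponds to $z=i\tau$, up to a phase.

Let $[s_1,s_2]\subset[s_0,1-s_0]$, and let $\theta>0$ be such that no $\eps_k(s)$ lies in $(\theta/2,2\theta)$ for $s\in[s_1,s_2]$. The eigenvalues of $A$ are $\pm i\eps_k$. Let $P_0$ and $P_\pm$ be its spectral projections for $\{|w|<\theta\}$ and $\{\pm\operatorname{Im}w>\theta\}$. Kato's generator $K=\sum_\nu P_\nu'P_\nu$ is real and antisymmetric, with $P_\nu'=[K,P_\nu]$ and $P_0KP_0=0$. Solve $O'=KO$ and $\mathcal O'=\hat K\mathcal O$, starting from the identity at $s_1$. Then
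$$
OP_\nu(s_1)O^T=P_\nu(s),\qquad\mathcal O\gamma(w)\mathcal O^*=\gamma(Ow).
$$
Let $\cV(s)$ be the space of states with $\Pi_k=1$ whenever $\eps_k>\theta$. The sum of these $\Pi_k$ equals $-2i\hat A_0$, where $A_0=i(P_+-P_-)$. Hence the unitary operator $\mathcal O(s)$ maps $\cV(s_1)$ onto $\cV(s)$.

Let $\tilde U_z$ be the propagator of $\psi'=(-z(H-E)+\hat K)\psi$. Then $\mathcal O^*\tilde U_z(\cdot,s_1)$ is generated by $-z\mathcal O^*(H-E)\mathcal O$. It follows that $\tilde U_z(s,s_1)$ is a contraction which maps $\cV(s_1)$ into $\cV(s)$ and $\cV(s_1)^\perp$ into $\cV(s)^\perp$.

\begin{prop}\label{prop:adiab}
There is an absolute constant $C$ such that, with $L=e^{Cb}(1+|\log\theta|)^C$,
$$
\|K\|\leq L,\qquad\|U_z(s_2,s_1)-\tilde U_z(s_2,s_1)\|\leq\frac L{|z|\theta}.
$$
\end{prop}

\begin{corollary}\label{cor:ground}
Let $0\leq s_1<s_2\leq1$ and $g=\min_{[s_1,s_2]}\Delta(s)$. There is $\zeta\in\C$ with $|\zeta|=1$ such that
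$$
\|U_z(s_2,s_1)\Omega(s_1)-\zeta\Omega(s_2)\|\leq\frac{e^{Cb}}{|z|g}.
$$
\end{corollary}

\begin{proof}
The errors over consecutive intervals add up, so we may cut $[s_1,s_2]$ into $e^{Cb}$ pieces and treat each separately.

On a piece outside $(s_0,1-s_0)$, let $R$ be the inverse of $H-E$ on the even states orthogonal to $\Omega$. Then
$$
\frac d{ds}\Big[U_z(s_2,s)\big(\Omega-z^{-1}R\Omega'\big)\Big]=-z^{-1}U_z(s_2,s)(R\Omega')' .
$$
By \eqref{eq:ends}, $R\Omega'$ and its derivative are bounded by $e^{Cb}$. This gives the claim, since $g\leq4e^b$.

On $[s_0,1-s_0]$, integrating \eqref{eq:mult} shows that $M(s)$ and $M(s')$ differ by positive diagonal factors whose logarithms are bounded by $e^{Cb}|s-s'|$. We can therefore use pieces on which $\eps_1$ varies by a factor at most $2$. As $\eps_2\geq g/4$, one of $\theta=g/8$ and $\theta=g/128$ is admissible on each piece. The even part of $\cV(s)$ is then $\C\Omega(s)$, so $\tilde U_z$ carries ground state to ground state, up to a phase. Finally $|\log\theta|\leq CNb$ by \eqref{eq:gapV}, and Proposition \ref{prop:adiab} concludes the proof.
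\end{proof}

The case $z=i\tau$, $s_1=0$ gives part (2) of Theorem \ref{thm:all}.

\section{Proof of Theorem \ref{thm:profile}}\label{s:profile}

Assume \eqref{eq:hyp}. Put $q=e^{-\sqrt N}$, let $z$ be either $i\tau$ or $\tau$, and define $s(t)$ by
$$
\log\frac{s(t)}{1-s(t)}=-\mu+\frac{t\sqrt N}{N-1}.
$$
Then $|z|=q^{-c+o(1)}$ and $e^{Cb}=q^{-o(1)}$. At $s=s(t)$ we have $N^{-1/2}V(1+(N-1)x)\to f_t(x)$, so Lemma \ref{lem:sv} gives
\begin{equation}\label{eq:exp}
\eps_k(s(t))=q^{a_k(f_t)+o(1)}
\end{equation}
for each fixed $k$, locally uniformly in $t$.

Call $t$ \emph{regular} if no $a_k(f_t)$ equals $c$. Fix a regular $t$ and let $n=n(t)$. A \emph{frozen frame} consists of nonnegative unit vectors $v_1,\dots,v_n$ and $u_1,\dots,u_n$, depending on $N$, with two properties. In each family, the supports are disjoint intervals in increasing order. Moreover $\|Mv_i\|,\|M^Tu_i\|\leq q^c$ for large $N$. Such frames exist by \eqref{eq:small}.

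\begin{lemma}\label{lem:unique}
Any two frozen frames at $t$ differ by $o(1)$.
\end{lemma}

\begin{proof}
Let $(v_i)$ and $(\tilde v_i)$ belong to two frozen frames. Since $q^c/\eps_{n+1}\to0$, both families lie within $o(1)$ of the span of $\mathsf v_1,\dots,\mathsf v_n$. Every limit point of the matrix $G=(\langle v_i,\tilde v_j\rangle)$ is therefore orthogonal. Its entries are nonnegative, so it is a permutation matrix. The order of the supports gives $G_{ij}G_{i'j'}=0$ for $i<i'$ and $j>j'$, so the permutation is the identity. The same argument applies to the $u_i$.
\end{proof}

Let $F(t)$ be the projection onto the states with $\Pi_k=1$ for all $k>n$. Move a frozen frame by $o(1)$ to orthonormal bases of the spans of $\mathsf v_1,\dots,\mathsf v_n$ and of $\mathsf u_1,\dots,\mathsf u_n$. The operators $i\alpha(v_j)\beta(u_j)$ then become commuting involutions that split the range of $F(t)$ into $2^n$ lines. Hence there is a unit vector $\Phi(t)$ in that range such that
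$$
i\alpha(v_j)\beta(u_j)\Phi(t)=\Phi(t)+o(1),\qquad1\leq j\leq n.
$$
Write $\psi\approx\psi'$ if $\psi-\zeta_N\psi'\to0$ for some numbers $\zeta_N$ of modulus one. By Lemma \ref{lem:unique}, $\Phi(t)$ is unique up to $\approx$, whatever frame is used.

\begin{prop}\label{prop:step}
Let $c$ be non-exceptional and $t_0\in\R$. There is $\delta>0$ such that every $t$ with $0<|t-t_0|\leq\delta$ is regular, and $n$ is constant on $[t_0-\delta,t_0)$ and on $(t_0,t_0+\delta]$. Take $t_-$ and $t_+$ in these two intervals, and set $d_\pm=n(t_0)-n(t_\pm)$ and $U=U_z(s(t_+),s(t_-))$. Then $d_\pm\geq0$, and
\begin{enumerate}
\item[(a)] $F(t_+)U\Phi(t_-)\approx2^{-d_+/2}\Phi(t_+)$;
\item[(b)] if $z=\tau$ or $d_+=0$, then $(1-F(t_+))U\Phi(t_-)\to0$;
\item[(c)] if $d_-=0$, then $\|F(t_+)U(1-F(t_-))\|\to0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Part (1) follows from Theorem \ref{thm:all}, because $N^{-1/2}D(S)\to D(f)$.

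The largest rise of a tilted function is nondecreasing in the tilt, the largest fall is nonincreasing, and each of them bounds $a_2$. By uniform continuity, we can choose $T$ so that all rises of $f_{-T}$ and all falls of $f_T$ are less than $c/2$, and $a_1(f_T)>c$. Then $n=0$ on $(-\infty,-T]$ and $n=1$ on $[T,\infty)$. By \eqref{eq:gapV}, $\Delta(s)\geq q^{c/2+o(1)}$ outside $[s(-T),s(T)]$, so the error in Corollary \ref{cor:ground} tends to $0$ there.

By compactness, there are regular points $t^0<\dots<t^r$, with $t^0\leq-T$ and $t^r\geq T$, such that Proposition \ref{prop:step} applies to each consecutive pair. The sum of $d_+$ over these steps is $m$. Let $\psi_j=U_z(s(t^j),0)\Omega(0)$. Corollary \ref{cor:ground} gives $\psi_0\approx\Omega(s(t^0))\approx\Phi(t^0)$. Every $\psi_j$ is even, and the even part of the range of $F(t^r)$ is $\C\Omega(s(t^r))$.

Take $z=i\tau$. By (a) and (b), $\psi_j\approx\Phi(t^j)$ as long as all steps have $d_+=0$. If $c<D(f)$, then $n\geq2$ somewhere, so there is a first step with $d_+\geq1$. At its end $\|F(t^j)\psi_j\|^2\to2^{-d_+}\leq1/2$. Since the ground state lies in the range of $F(t^j)$, this proves (2).

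Under the assumption of (3), all steps after the first one with $d_+\geq1$ have $d_-=0$. By (a) and (c), $\|F(t^r)\psi_r\|^2\to2^{-m}$, that is, $p(\tau,s(t^r))\to2^{-m}$. Corollary \ref{cor:ground} and unitarity carry this limit to $s=1$.

For (4), consider $\mathcal A(z)=\langle\Omega(1),U_z(1,0)\Omega(0)\rangle$. When $z=\tau$, (a) and (b) apply to every step, so $\psi_r\approx2^{-m/2}\Omega(s(t^r))$ and $|\mathcal A(\tau)|^2\to2^{-m}$. The function $\mathcal A$ is entire, real on the real axis, and bounded by $1$ on the right half-plane. Moreover $|\mathcal A(\pm iy)|^2=p(y)$ for $y>0$. The Poisson inequality for bounded analytic functions gives
$$
\log|\mathcal A(\tau)|^2\leq\frac2\pi\int_0^\infty\frac{\log p(y\tau)}{1+y^2}\,dy,
$$
which proves (4).
\end{proof}

\section{The Effective Chain}\label{s:eff}

This section proves Proposition \ref{prop:step}. Fix $t_0$ and let $k=n(t_0)$. In the first two subsections $c>0$ is arbitrary. If $k=0$, all the families below are empty.

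\subsection{Peaks and valleys}\label{ss:peaks} Among the $k$-zigzags of $f_{t_0}$ with all legs at least $c$, choose one with the largest sum of rises. With $y_0=0$ and $x_{k+1}=1$, each $x_i$ then minimizes $f_{t_0}$ on $[y_{i-1},y_i]$, and each $y_i$ maximizes it on $[x_i,x_{i+1}]$. Up to the convention at the two ends, these are the $c$-extrema of Neveu and Pitman \cite{NP89}. Define
$$
\ell_{2i-1}(t)=\max_{[x_i,x_{i+1}]}f_t-\min_{[y_{i-1},y_i]}f_t,\qquad
\ell_{2i}(t)=\max_{[x_i,x_{i+1}]}f_t-\min_{[y_i,y_{i+1}]}f_t .
$$
The numbers $\ell_1(t_0),\dots,\ell_{2k-1}(t_0)$ are the legs. Call a leg \emph{critical} if it equals $c$ at $t_0$.

\begin{lemma}\label{lem:legs}
Near $t_0$, the function $\ell_j$ is strictly increasing for odd $j$ and strictly decreasing for even $j$. If two adjacent legs are critical, then $|\xi|$ has a local maximum, with value $c$, at their three endpoints.
\end{lemma}

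\begin{proof}
Let $y$ and $x$ realize the maximum and the minimum in $\ell_{2i-1}(t_0)$. If $y\leq x$, then $x_i\leq y\leq x\leq y_i$. Inserting $y,x$ would give a $(k+1)$-zigzag with all legs at least $c$, which is impossible. So $x<y$. By compactness the same holds for all optimal pairs when $t$ is near $t_0$, and $\ell_{2i-1}$ is strictly increasing there. Falls are treated in the same way.

The three endpoints of two adjacent critical legs are alternating local extrema of $f_{t_0}$, and the outer two have the same height. Since $\xi$ is unchanged when $f$ is replaced by $f_{t_0}$, the second claim follows.
\end{proof}

\subsection{Reduction to $k$ spins} Choose $\kappa>0$ such that $a_{k+1}(f_{t_0})<c-4\kappa$ and all non-critical legs exceed $c+3\kappa$. Choose $\delta\leq\kappa$ such that $a_{k+1}(f_t)\leq c-4\kappa$ and the monotonicity in Lemma \ref{lem:legs} hold for $|t-t_0|\leq\delta$. The estimates below are uniform on this interval, where the legs of our fixed zigzag move by at most $\kappa$.

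By \eqref{eq:exp}, the construction of Section \ref{ss:adiab} applies with $\theta=q^{c-2\kappa}$, and $P_0$ has rank $2k$. Proposition \ref{prop:adiab} gives $\|K\|\leq q^{-o(1)}$ and $\|U_z-\tilde U_z\|\to0$.

Map the zigzag to the lattice by $x\mapsto\lfloor1+(N-1)x\rfloor$, and take its frame \eqref{eq:frame} at $s=s(t)$. By \eqref{eq:eff},
\begin{equation}\label{eq:coupl}
\tilde h_i=q^{\ell_{2i-1}(t)+o(1)},\qquad\tilde J_i=q^{\ell_{2i}(t)+o(1)}.
\end{equation}
Let $w_1,\dots,w_{2k}$ be the vectors $v_i\oplus0$ and $0\oplus u_i$.

\begin{lemma}\label{lem:parallel}
The range of $P_0(s)$ has an orthonormal basis $e_j(s)$, with $e_j'=Ke_j$, such that for large $N$
$$
\|e_j-w_j\|\leq q^{2\kappa},\qquad|\langle e_i,Ae_j\rangle-\langle w_i,Aw_j\rangle|\leq q^{c+\kappa}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:small} and \eqref{eq:exp}, both $\|Aw_j\|$ and $\|AP_0\|$ are at most $q^{c-\kappa-o(1)}$, whereas $\eps_{k+1}\geq q^{c-4\kappa+o(1)}$. Hence $\|(1-P_0)w_j\|\leq q^{3\kappa-o(1)}$. The projection $Q$ onto the span of the $w_j$ has the same rank as $P_0$, so $\|P_0-Q\|\leq q^{3\kappa-o(1)}$.

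At the left end of the interval, choose an orthonormal basis $(e_j)$ of the range of $P_0$ within $q^{3\kappa-o(1)}$ of $(w_j)$, and transport it by $e_j'=Ke_j$. The $w_j$ are real unit vectors with fixed disjoint supports, so $Qw_j'=0$. Also $\|w_j'\|\leq e^{Cb}$. Using $P_0KP_0=0$, we get
$$
\Big|\frac d{ds}\langle e_i,w_j\rangle\Big|=\big|\langle Ke_i,(1-P_0)w_j\rangle+\langle(1-Q)e_i,w_j'\rangle\big|\leq q^{3\kappa-o(1)} .
$$
Thus $\|e_j-w_j\|\leq q^{3\kappa-o(1)}$ throughout the interval. The second estimate follows from
$$
\langle e_i,Ae_j\rangle-\langle w_i,Aw_j\rangle=\langle e_i-w_i,Ae_j\rangle-\langle Aw_i,e_j-w_j\rangle .
$$
\end{proof}

In particular, $\eps_1,\dots,\eps_k$ are within $O(q^{c+\kappa})$ of the singular values of $\tilde M$. If $k\geq1$, comparing the largest ones and using \eqref{eq:exp} and \eqref{eq:coupl} gives
\begin{equation}\label{eq:min}
a_k(f_t)=\min_j\ell_j(t)\qquad\mbox{whenever $|t-t_0|\leq\delta$ and $a_k(f_t)\leq c$.}
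\end{equation}

The operators $\gamma(e_j(s))$ are $2k$ anticommuting involutions on the $2^k$-dimensional space $\cV(s)$, and $\mathcal O$ transports them. We may therefore identify all the spaces $\cV(s)$ with $(\C^2)^{\otimes k}$, in such a way that $\mathcal O$ becomes the identity and the $\gamma(e_j)$ become the Jordan--Wigner operators of $k$ spins. Write $\tilde X_i,\tilde Z_i,\tilde\alpha_i,\tilde\beta_i$ for the operators of these spins. Under this identification $\tilde U_z$ is generated on $\cV$ by $-z(H-E)$. By Lemma \ref{lem:parallel}, up to an additive scalar,
\begin{equation}\label{eq:Heff}
H|_{\cV}=-\sum_i\tilde h_i\tilde X_i-\sum_i\tilde J_i\tilde Z_i\tilde Z_{i+1}+O(q^{c+\kappa}).
\end{equation}

\subsection{Proof of Proposition \ref{prop:step}} Now let $c$ be non-exceptional. Let $I_-$ and $I_+$ be the sets of indices $i$ of the critical rises and of the critical falls. By Lemma \ref{lem:legs}, no two critical legs are adjacent.

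\medskip

{\bf Step 1.} The non-critical entries of $\tilde M$ are $O(q^{c+\kappa})$, and the critical ones lie in distinct rows and columns. Up to $O(q^{c+\kappa})$, the numbers $\eps_1,\dots,\eps_k$ are therefore the critical couplings, completed by zeros. By Lemma \ref{lem:legs}, a critical $\ell_j$ crosses the level $c$ at $t_0$, upwards for a rise and downwards for a fall. So \eqref{eq:exp} and \eqref{eq:coupl} show that every $t\neq t_0$ in the interval is regular, with $n(t)=k-|I_-|$ before $t_0$ and $n(t)=k-|I_+|$ after $t_0$. Thus $d_\pm=|I_\pm|$.

\medskip

{\bf Step 2.} The critical terms in \eqref{eq:Heff} commute. Since the lowest eigenvalue of $H-E$ on $\cV$ is $0$, we have on $\cV$
$$
H-E=\sum_{i\in I_-}\tilde h_i(1-\tilde X_i)+\sum_{i\in I_+}\tilde J_i(1-\tilde Z_i\tilde Z_{i+1})+O(q^{c+\kappa}).
$$
As $|z|q^{c+\kappa}\to0$, Duhamel's formula shows that $U$ acts on $\cV$, up to $o(1)$, as
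$$
W=\prod_{i\in I_-}e^{-z(1-\tilde X_i)\int\tilde h_i\,ds}\ \prod_{i\in I_+}e^{-z(1-\tilde Z_i\tilde Z_{i+1})\int\tilde J_i\,ds},
$$
where the integrals are over $[s(t_-),s(t_+)]$. Set
$$
F_-=\prod_{i\in I_-}\frac{1+\tilde X_i}2,\qquad F_+=\prod_{i\in I_+}\frac{1+\tilde Z_i\tilde Z_{i+1}}2 .
$$
For large $N$, $F(t_\pm)$ is the spectral projection of $H-E$ for $[0,q^c]$, and its range lies in $\cV$. At $t_\pm$, the couplings indexed by $I_\pm$ are much larger than $q^c$, and all other couplings are $o(q^c)$. Hence $F(t_\pm)=F_\pm+o(1)$ on $\cV$.

\medskip

{\bf Step 3.} Let $\chi$ be the state with $\tilde X_i=1$ for all $i$. At $t_-$, remove $v_i$ and $u_i$ from the frame for each $i\in I_-$. All legs that end at a remaining point of the zigzag exceed $c$, so by \eqref{eq:small} we are left with a frozen frame. Its pairs are $(v_i,u_i)$, $i\notin I_-$, and therefore $\Phi(t_-)\approx\chi$.

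At $t_+$, we obtain a frozen frame by removing $u_i$ and $v_{i+1}$ for each $i\in I_+$. The bonds in $I_+$ group the $k$ spins into blocks. Each block $\{j,\dots,l\}$ leaves the pair $(v_j,u_l)$, and
$$
\tilde X_j\cdots\tilde X_l=(i\tilde\alpha_j\tilde\beta_l)\,(\tilde Z_j\tilde Z_{j+1})\cdots(\tilde Z_{l-1}\tilde Z_l).
$$
The left side fixes $\chi$ and commutes with $F_+$. Hence $i\tilde\alpha_j\tilde\beta_l$ fixes $F_+\chi$. Since $\|F_+\chi\|^2=2^{-d_+}$, we get $F_+\chi\approx2^{-d_+/2}\Phi(t_+)$.

\medskip

{\bf Step 4.} We have $F_+W\chi=F_+\chi$, which proves (a). If $d_+=0$, then $F_+=1$. If $z=\tau$, then $z\int\tilde J_i\,ds\to\infty$ for $i\in I_+$, because $\ell_{2i}<c$ near $t_+$ and $ds/dt$ is of order $N^{-1/2}$. In both cases $(1-F_+)W\chi\to0$, which proves (b). If $d_-=0$, then $F(t_-)$ is the projection onto $\cV$, and (c) holds because $\tilde U_z$ preserves $\cV^\perp$. \qed

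\section{Proof of Theorem \ref{thm:random}}\label{s:random}

In this section $f=\sigma B$. Clearly $D(f)>0$ a.s. The supremum defining $D(f)$ is attained, because $a_2(f_t)\to0$ as $|t|\to\infty$.

\begin{lemma}\label{lem:generic}
Almost surely, $t\mapsto a_2(f_t)$ has a unique maximizer $t^*$, and $a_3(f_{t^*})<D(f)$.
\end{lemma}

\begin{proof}
We use \cite[Lemma 2.6]{KP90}: if a continuous Gaussian process on a $\sigma$-compact metric space has increments of nonzero variance between any two distinct points, then a.s.\ it does not attain its supremum at two points. Consider the process $\pm\xi(x,y,x')$, indexed by a sign and a triple. It is the integral of $f$ against a signed measure of total mass zero, and distinct indices give distinct measures, so the condition holds. Apply the result to every union of two closed rational boxes of the index set. It follows that a.s.\ no positive value is taken by $|\xi|$ at two different local maxima.

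Let $t_0$ maximize $a_2(f_t)$, and take the zigzag of Section \ref{ss:peaks} with $c=D(f)$, so that $k\geq2$. Consider two consecutive rises and the fall between them. If the fall exceeded $c$, a small increase of $t$ would make all three legs larger than $D(f)$. If both rises exceeded $c$, a small decrease of $t$ would do the same. So every fall is critical and adjacent to a critical rise.

By Lemma \ref{lem:legs}, each fall thus produces a local maximum of $|\xi|$ with value $D(f)$, and different falls produce different triples. There is only one such triple, so $k=2$. Its outer points have the same height for $f_{t_0}$, and this determines $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Square integrability gives $b/\sqrt N\to0$ in probability. By the theorems of Donsker and Skorokhod, we may realize the chains and $B$ on one probability space so that \eqref{eq:hyp} holds a.s. Fix a sample for which \eqref{eq:hyp} and Lemma \ref{lem:generic} hold. Theorem \ref{thm:all} gives
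$$
N^{-1/2}\log(1/\Delta)\to D(f),\qquad\limsup N^{-1/2}\log\tad\leq D(f).
$$
By \eqref{eq:min} at $t_0=t^*$ and level $D(f)$, the function $a_2(f_t)$ is a minimum of three monotone functions near $t^*$. Let $c<D(f)$ be non-exceptional and close to $D(f)$. By Lemma \ref{lem:generic}, the set $\{t:a_2(f_t)\geq c\}$ is then a small interval around $t^*$, on which $a_3(f_t)<c$. Since $a_1(f_t)$ is nondecreasing, $n$ increases from $0$ to $2$ and then drops to $1$. Theorem \ref{thm:profile}(3) gives $p(e^{c\sqrt N})\to1/2$, so $\tad\geq e^{c\sqrt N}$ for large $N$. Letting $c\uparrow D(f)=2\sigma\dip(B)$ proves (1).

Now let $c>0$ be any non-exceptional number. Since $\log p\leq0$, Theorem \ref{thm:profile}(4) implies that $\max_{1\leq y\leq2}p(ye^{c\sqrt N})$ stays bounded away from $0$. Hence $\limsup N^{-1/2}\log\tsol\leq c$, and letting $c\downarrow0$ proves (2).

Finally $s_c=s(0)$, so the limit in (3) is $D(f)-a_2(f)$ by \eqref{eq:gapV}. It is positive unless $t^*=0$. Now $t^*+f(1)$ is a function of the bridge $f(x)-xf(1)$, which is independent of $f(1)$. Hence $t^*\neq0$ a.s.
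\end{proof}

\section{Proof of Proposition \ref{prop:adiab}}\label{s:adiab}

We use the integration by parts of Kato \cite{K50} and of Avron, Seiler and Yaffe \cite{ASY87}. The gain comes from \eqref{eq:mult}: differentiating the resolvent costs no factor $1/\theta$.

Let $G=(w-A)^{-1}$. Let $\Gamma_0$ be the circle $|w|=\theta$, and let $\Gamma_\pm$ be the boundary of the half-annulus $\{\theta\leq|w|\leq2\theta+2e^b,\ \pm\operatorname{Im}w\geq0\}$. As $A$ is normal and $\|A\|\leq e^b$, we have $\|G\|\leq2/|w|$ on these contours. From \eqref{eq:mult} and $AG=GA=wG-1$,
$$
G'=GA'G=2wG\Lambda G-G\Lambda-\Lambda G .
$$
Hence $\|G'\|,\|G''\|\leq e^{Cb}/|w|$ on the contours. Since $P_\nu=\frac1{2\pi i}\oint_{\Gamma_\nu}G\,dw$, the norms of $P_\nu'$, $P_\nu''$ and $K$ are at most $L$. Here and below, the constant in $L$ may increase from line to line.

Define
$$
\Xi=-\frac1{4\pi i}\sum_\nu\oint_{\Gamma_\nu}GP_\nu'G\,dw ,
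$$
so that $\|\Xi\|,\|\Xi'\|\leq L/\theta$. Since $[A,GP_\nu'G]=[G,P_\nu']$, we have
$$
[A,\Xi]=-\frac12\sum_\nu[P_\nu,P_\nu']=K.
$$
Both $A$ and $K$ are real and antisymmetric, so we may replace $\Xi$ by its real antisymmetric part. Then $[H,\hat\Xi]=2i\hat K$, and consequently
$$
\frac d{ds}\Big[U_z(s_2,s)\Big(1-\frac{\hat\Xi}{2iz}\Big)\tilde U_z(s,s_1)\Big]
=-\frac1{2iz}\,U_z(s_2,s)\big(\hat\Xi'+\hat\Xi\hat K\big)\tilde U_z(s,s_1).
$$
Both propagators are contractions, so integrating over $[s_1,s_2]$ gives the result. \qed

\section{Appendix}

Recall that $\dip(f)=\inf\|f-\vp\|_\infty$, the infimum being over continuous $\vp$ that are convex up to some point and concave after it.

\begin{prop}\label{prop:dip}
For every continuous $f$ on a compact interval, $D(f)=2\dip(f)$.
\end{prop}

The use of a taut string to compute the dip goes back to \cite{HH85}. We pin the string to opposite sides of the tube at its two ends, as Schertzer \cite{S18} does between consecutive $h$-extrema.

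\begin{proof}
If $\vp$ is convex and then concave, so is $\vp_t$. Such a function cannot rise, fall and rise again, so $a_2(\vp_t)=0$. The Lipschitz property of $a_2$ gives $D(f)\leq2\dip(f)$.

Both sides are Lipschitz in $f$, so for the converse we may assume that $f$ is piecewise linear with nodes $1,\dots,N$. Put $c=D(f)$. Let $\vp$ be the piecewise linear function that minimizes $\sum_j(\vp(j+1)-\vp(j))^2$ under the constraints
$$
|\vp-f|\leq c/2,\qquad\vp(1)=f(1)+c/2,\qquad\vp(N)=f(N)-c/2 .
$$
At a strictly convex node we have $\vp=f+c/2$, since otherwise raising the node would lower the sum. Likewise $\vp=f-c/2$ at a strictly concave node.

Suppose that $\vp$ is not convex and then concave. Then one of its slopes is smaller than both an earlier and a later slope. So there is $t$ such that $\vp_t$ has no zero slope and has at least two maximal intervals of increase. Let $[x_1,y_1]$ and $[x_2,y_2]$ be two consecutive ones. We have $f_t=\vp_t-c/2$ at $x_1,x_2$ and $f_t=\vp_t+c/2$ at $y_1,y_2$. All three legs of this zigzag therefore exceed $c$ for $f_t$, which contradicts $c=D(f)$. Hence $\dip(f)\leq c/2$.
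\end{proof}

\begin{thebibliography}{99}

\bibitem{ASY87} J. E. Avron, R. Seiler and L. G. Yaffe, Adiabatic theorems and applications to the quantum Hall effect, \emph{Comm. Math. Phys.} 110 (1987), 33--49.

\bibitem{BF08} A. Bovier and A. Faggionato, Spectral analysis of Sinai's walk for small eigenvalues, \emph{Ann. Probab.} 36 (2008), 198--254.

\bibitem{CFS07} T. Caneva, R. Fazio and G. E. Santoro, Adiabatic quantum dynamics of a random Ising chain across its quantum critical point, \emph{Phys. Rev. B} 76 (2007), 144427.

\bibitem{C26} J. Cunningham, An $O(g^{-2}\log(g^{-1}))$ bound on the time complexity of adiabatic ground-state tracking, arXiv:2612.04827.

\bibitem{D06} J. Dziarmaga, Dynamics of a quantum phase transition in the random Ising model: logarithmic dependence of the defect density on the transition rate, \emph{Phys. Rev. B} 74 (2006), 064416.

\bibitem{F95} D. S. Fisher, Critical behavior of random transverse-field Ising spin chains, \emph{Phys. Rev. B} 51 (1995), 6411.

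\bibitem{FY98} D. S. Fisher and A. P. Young, Distributions of gaps and end-to-end correlations in random transverse-field Ising spin chains, \emph{Phys. Rev. B} 58 (1998), 9131.

\bibitem{GA25} X. Guo and D. An, Improved gap dependence in adiabatic state preparation by adaptive schedule, arXiv:2512.10329.

\bibitem{HH85} J. A. Hartigan and P. M. Hartigan, The dip test of unimodality, \emph{Ann. Statist.} 13 (1985), 70--84.

\bibitem{JRS07} S. Jansen, M.-B. Ruskai and R. Seiler, Bounds for the adiabatic approximation with applications to quantum computation, \emph{J. Math. Phys.} 48 (2007), 102111.

\bibitem{J22} R. Juh\'asz, Exact bounds on the energy gap of transverse-field Ising chains by mapping to random walks, \emph{Phys. Rev. B} 106 (2022), 064204.

\bibitem{J25} R. Juh\'asz, Mechanism of defect formation in the quantum annealing of the random transverse-field Ising chain, arXiv:2505.20204.

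\bibitem{K50} T. Kato, On the adiabatic theorem of quantum mechanics, \emph{J. Phys. Soc. Japan} 5 (1950), 435--439.

\bibitem{KP90} J. Kim and D. Pollard, Cube root asymptotics, \emph{Ann. Statist.} 18 (1990), 191--219.

\bibitem{KSJ26} I. A. Kov\'acs, N. Shah and R. Juh\'asz, Quantum annealing of the random transverse-field Ising model in one, two, and three dimensions, arXiv:2610.11411.

\bibitem{LSM61} E. Lieb, T. Schultz and D. Mattis, Two soluble models of an antiferromagnetic chain, \emph{Ann. Physics} 16 (1961), 407--466.

\bibitem{NP89} J. Neveu and J. Pitman, Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion, \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372 (1989), 239--247.

\bibitem{RC02} J. Roland and N. J. Cerf, Quantum search by local adiabatic evolution, \emph{Phys. Rev. A} 65 (2002), 042308.

\bibitem{S18} E. Schertzer, Renewal structure of the Brownian taut string, \emph{Stochastic Process. Appl.} 128 (2018); arXiv:1509.07343.

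\bibitem{TZDW25} G.-X. Tang, J.-Z. Zhuang, L.-M. Duan and Y.-K. Wu, Stretched exponential scaling of parity-restricted energy gaps in a random transverse-field Ising model, arXiv:2512.03526.

\end{thebibliography}

\end{document}
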